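\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hor}{\mathrm{H}}

\title{Sharp $L^p$--$L^q$ estimates for the linear damped wave equation\\ on the Heisenberg group and on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear damped wave equation on the Heisenberg group $\mathbf{H}_n$ and, more generally, on groups of Heisenberg type. For all $1\le p\le q\le\infty$ we find the necessary and sufficient $L^p$ Sobolev regularity of the Cauchy data for an $L^q$ estimate of the solution and of its time and horizontal derivatives of any order. All endpoint cases are decided, and the estimates hold with the optimal decay rates. The loss of derivatives is the maximum of two exponents, one governed by the topological dimension and one by the homogeneous dimension. The limiting regularity is allowed exactly when $1<p\le q<\infty$ or $(p,q)=(1,\infty)$. The same classification is proved for the undamped wave propagator.
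\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\partial_t^2u(t,\eta)-\Delta_\hor u(t,\eta)+\partial_tu(t,\eta)=0, & \eta\in\G,\ t>0,\\
u(0,\eta)=u_0(\eta),\quad \partial_tu(0,\eta)=u_1(\eta), & \eta\in\G,
\end{cases}
\end{equation}
where $\G$ is the Heisenberg group $\mathbf H_n$ or any group of Heisenberg type. We ask how much $L^p$ regularity of the data is needed to control $\partial_t^j\nabla_\hor^\ell u(t,\cdot)$ in $L^q(\G)$, and how fast this norm decays.

In the Euclidean case the estimates of Matsumura \cite{Mat} were extended to general exponents by Nishihara \cite{Nis} in dimension three, and then by many authors; see \cite{IIOW} and its references. On $\mathbf H_n$, Palmieri \cite[Theorem 1.1]{Pal} estimated $u$, $\partial_tu$ and $\nabla_\hor u$ in $L^2$ for data in the energy space, possibly intersected with $L^1$. These estimates were applied to the semilinear equation in \cite{GP}, and data in Sobolev spaces of negative order were treated in \cite{DKMR}. The abstract results of Radu, Todorova and Yordanov \cite{RTY} and of Ikeda, Taniguchi and Wakasugi \cite{ITW} give $L^2$ and $L^\infty$ estimates, together with the diffusion phenomenon, for data in $L^r$, $r\le2$. In these results for $\mathbf H_n$ the regularity of the data is measured in $L^2$.

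A \emph{group of Heisenberg type} is $\G=\R^{2n}\times\R^m$, $n,m\ge1$, with the product
\[
(z,\tau)\circ(z',\tau')=\big(z+z',\tau+\tau'+\tfrac12[z,z']\big),\qquad \mu\cdot[z,z']=J_\mu z\cdot z',
\]
where $J_\mu$ is a skew-symmetric matrix, linear in $\mu\in\R^m$, with $J_\mu^2=-|\mu|^2\,\mathrm{Id}$. The case $m=1$ is $\mathbf H_n$. The topological and the homogeneous dimension are
\[
d\doteq 2n+m,\qquad \Q\doteq2n+2m .
\]
The left-invariant fields $X_k\doteq\partial_{z_k}+\frac12[z,e_k]\cdot\nabla_\tau$, $1\le k\le 2n$, define $\Delta_\hor\doteq\sum_kX_k^2$. We put $L\doteq-\Delta_\hor$. A product of $|I|$ of these fields is denoted by $X^I$, and $\nabla_\hor^\ell\doteq(X^I)_{|I|=\ell}$. We write $\|\cdot\|_p$ for the norm of $L^p(\G)$. For $s\in\R$ and $1\le p\le\infty$, the space $H^{s,p}$ consists of the tempered distributions with $\|f\|_{H^{s,p}}\doteq\|(1+L)^{s/2}f\|_p<\infty$. The solution of \eqref{CP} is $u(t)=E_0(t,L)u_0+E_1(t,L)u_1$, where
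\begin{equation}\label{Eh}
E_h(t,x)\doteq\sum_\pm\pm\frac{(1+\Lambda_\pm)^{1-h}}{\Lambda_+-\Lambda_-}\,e^{t\Lambda_\pm},\qquad \Lambda_\pm\doteq-\tfrac12\pm\sqrt{\tfrac14-x},\qquad h=0,1 .
\end{equation}
These are entire functions of $x$.

Outside $L^2$ the high frequencies lose derivatives, as they do for the undamped equation. The closest earlier results concern that equation. M\"uller and Stein \cite{MSt} and M\"uller and Seeger \cite{MS} proved $L^p$--$L^p$ bounds with the loss $(d-1)|1/p-1/2|$, the endpoint being reached in \cite{MS}; for the matching lower bound see \cite{MMN}. Bahouri, G\'erard and Xu \cite{BGX} and Del Hierro \cite{DH} proved dispersive $L^1$--$L^\infty$ bounds in Besov spaces. As we shall see, interpolation and Sobolev embeddings applied to these results do not give the right loss when $p<q<2$ or $2<p<q$.

For $1\le p\le q\le\infty$ let
\begin{equation}\label{sigma}
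\begin{gathered}
\alpha\doteq\frac1p-\frac1q,\qquad \beta\doteq\max\Big\{\frac1q-\frac12,\ \frac12-\frac1p\Big\},\\
\sigma=\sigma(p,q)\doteq\max\big\{d\alpha+(d-1)\beta,\ \Q\alpha+m\beta\big\}.
\end{gathered}
\end{equation}
We call $s\in\R$ \emph{admissible} for $(p,q)$ if
\[
\begin{cases}
s\ge\sigma(p,q) & \text{when } 1<p\le q<\infty \text{ or } (p,q)=(1,\infty),\\
s>\sigma(p,q) & \text{in all other cases.}
\end{cases}
\]
Finally, let $\varpi(t)\doteq t^{-\max\{\Q\alpha-s,0\}}$, except that $\varpi(t)\doteq\log(e+1/t)$ if $s=\Q\alpha$ and either $p=1$ or $q=\infty$.

\begin{theorem}\label{main}
Let $1\le p\le q\le\infty$, $s\in\R$, $j,\ell\in\N=\{0,1,\dots\}$ and $h\in\{0,1\}$.

\noindent{\rm(i)} For each $t>0$, the operator
\begin{equation}\label{op}
\partial_t^j\nabla_\hor^\ell E_h(t,L):H^{s+j+\ell-h,p}\to L^q
\end{equation}
is bounded if and only if $s$ is admissible for $(p,q)$.

\noindent{\rm(ii)} Let $s$ be admissible, let $1\le r\le q$, and put
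\begin{gather*}
\gamma\doteq\frac\Q2\Big(\frac1r-\frac1q\Big)+j+\frac\ell2,\\
\mathcal A\doteq\|u_0\|_r+\|u_1\|_r,\qquad
\mathcal B\doteq\|u_0\|_{H^{s+j+\ell,p}}+\|u_1\|_{H^{s+j+\ell-1,p}} .
\end{gather*}
Then the solution of \eqref{CP} satisfies
\begin{align}
\|\partial_t^j\nabla_\hor^\ell u(t)\|_q&\le C(1+t)^{-\gamma}\mathcal A+Ce^{-t/4}\varpi(t)\,\mathcal B, && t>0,\label{decay}\\
\big\|\partial_t^j\nabla_\hor^\ell\big(u(t)-e^{t\Delta_\hor}(u_0+u_1)\big)\big\|_q&\le Ct^{-\gamma-1}\mathcal A+Ce^{-t/4}\mathcal B, && t\ge1.\label{diffusion}
\end{align}

\noindent{\rm(iii)} Let $s$ be admissible. The factor $(1+t)^{-\gamma}$ in \eqref{decay} cannot be replaced by $o(t^{-\gamma})$. The norm of \eqref{op} is comparable to $t^{-\Q\alpha/2-j-\ell/2}$ for large $t$ and, if $s<\Q\alpha$, to $t^{s-\Q\alpha}$ for small $t$.
\end{theorem}

\begin{remark}
For $m=1$, $p=q=2$, $s=0$, $r\in\{1,2\}$ and $j+\ell\le1$, inequality \eqref{decay} gives the estimates of \cite[Theorem 1.1]{Pal}, with the full $H^1$ norm of $u_0$ in those for the derivatives. The exponents in \cite[Theorem 2.2]{ITW} correspond to $p=2$, $q\in\{2,\infty\}$ and $r\le2$.
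\end{remark}

\begin{remark}
The first entry of $\sigma$ is the sharp loss for the wave equation in $\R^d$, cf.\ \cite{Str,Miy,Per}. If $p\le2\le q$, then $\sigma$ is the second entry, which is the exponent given by the dispersive estimates. If $p<q<2$ or $2<p<q$, the results recalled above give $\Q\alpha+(d-1)\beta$. This exceeds $\sigma$ by $\min\{m\alpha,(2n-1)\beta\}>0$. The formula for $\sigma$ changes across $m\alpha=(2n-1)\beta$, and there is no logarithmic loss on this line when $1<p\le q<\infty$.
\end{remark}

\begin{remark}
On $\mathbf H_1$, with $u_0=0$ and $p\le q$, the map $u_1\mapsto u(t)$ is bounded from $L^p$ to $L^q$ exactly when $(1/p,1/q)$ lies in the closed pentagon with vertices
\[
(0,0),\quad(\tfrac3{10},\tfrac1{10}),\quad(\tfrac9{14},\tfrac5{14}),\quad(\tfrac9{10},\tfrac7{10}),\quad(1,1)
\]
and is different from $(0,0)$ and $(1,1)$. So the $L^1$ and $L^\infty$ bounds that hold in $\R^3$ (see \cite{Nis}) fail on $\mathbf H_1$.
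\end{remark}

Section \ref{S2} collects what we need about the functional calculus. In Section \ref{S3} we study frequency localized wave kernels. In Section \ref{S4} we classify the $L^p$--$L^q$ bounds for wave multipliers, and in Section \ref{S5} we deduce Theorem \ref{main}.

\section{Functional calculus on groups of Heisenberg type}\label{S2}

The \emph{kernel} of a left-invariant operator $T$ is the distribution $K$ with $Tf=f*K$. The norm of $T:L^p\to L^q$ is denoted by $\|T\|_{p\to q}$. The dilations $\delta_\lambda(z,\tau)\doteq(\lambda z,\lambda^2\tau)$ give
\begin{equation}\label{scale}
\|X^IF(\sqrt L/\lambda)\|_{p\to q}=\lambda^{|I|+\Q\alpha}\|X^IF(\sqrt L)\|_{p\to q},\qquad\lambda>0 .
\end{equation}
We use the following known results.
\begin{itemize}
\item[(A)] If $F\in\Sch([0,\infty))$, the kernel of $F(L)$ belongs to $\Sch(\G)$ and depends continuously on $F$ \cite{Hul}. By Young's inequality and \eqref{scale}, uniformly for $F$ in bounded sets,
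\begin{equation}\label{bern}
\|X^IF(L/\lambda^2)\|_{p\to q}\lesssim\lambda^{|I|+\Q\alpha},\qquad1\le p\le q\le\infty .
\end{equation}
It follows also that $F(L)$ acts on $\Sch(\G)$ and $\Sch'(\G)$ if $F$ is smooth and all its derivatives have polynomial growth.
\item[(B)] Let $1<p\le q<\infty$. If $|F^{(k)}(x)|\le C_kx^{-k}$ for all $k$, then $F(L)$ is bounded on $L^p$ \cite{Chr}; hence the Littlewood--Paley inequalities hold for $L$. Moreover, $X^I(1+L)^{-|I|/2}$ is bounded on $L^p$, and $(1+L)^{-\Q\alpha/2}$ is bounded from $L^p$ to $L^q$ \cite{Fol}.
\item[(C)] If $1<p<\infty$ and $a$ is a symbol of order $-(d-1)|1/p-1/2|$, then $a(\sqrt L)e^{i\sqrt L}$ is bounded on $L^p$ \cite[Theorem 1.1]{MS}. By the closed graph theorem its norm is controlled by finitely many seminorms of $a$.
\end{itemize}

The operator $L$ commutes with $U\doteq-i\nabla_\tau$. Their joint calculus is described by the Laguerre functions $\varphi_k(z)\doteq L_k^{n-1}(|z|^2/2)e^{-|z|^2/4}$. If $F$ is continuous and $|F(x,\mu)|\lesssim e^{-\varepsilon x}$ for some $\varepsilon>0$, the kernel of $F(L,U)$ is
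\begin{equation}\label{lag}
(2\pi)^{-n-m}\sum_{k\in\N}\int_{\R^m}F\big((2k+n)|\mu|,\mu\big)\,\varphi_k(|\mu|^{1/2}z)\,e^{i\mu\cdot\tau}|\mu|^n\dd\mu .
\end{equation}
See \cite{Tha} for $m=1$ and \cite[Section 3]{MS} for the reduction to this case. In particular, $L\ge n|U|$, the kernel is radial in $z$, and its complex conjugate is the kernel of $\overline F(L,-U)$. Every $F(L)$ equals its transpose, so $\|F(L)\|_{p\to q}=\|F(L)\|_{q'\to p'}$.

We recall also (cf.\ \cite{Tha}) that $|\varphi_k|\le\binom{k+n-1}{k}$, that $\mathcal H\varphi_k=(2k+n)\varphi_k$ for $\mathcal H\doteq-\Delta_z+|z|^2/4$, and that
\begin{equation}\label{mehler}
\sum_{k\in\N}e^{-(2k+n)w}\varphi_k(z)=(2\sinh w)^{-n}e^{-|z|^2\coth w/4},\qquad\operatorname{Re}w>0 .
\end{equation}

\begin{lemma}\label{Llag}
With $N=2k+n$, we have $\|z^A\partial_z^B\varphi_k\|_\infty\le C_{A,B}N^{n-1+(|A|+|B|)/2}$ for all multi-indices $A,B$.
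\end{lemma}
\begin{proof}
By Mehler's formula, $e^{-t\mathcal H}$ has the integral kernel
\[
(4\pi\sinh t)^{-n}\exp\big(-\tfrac18\coth(t/2)|z-z'|^2-\tfrac18\tanh(t/2)|z+z'|^2\big).
\]
For $t\le1$, applying $z^A\partial_z^B$ to it gives $O(t^{-n-(|A|+|B|)/2}e^{-c|z-z'|^2/t})$. Now use $\varphi_k=e\cdot e^{-\mathcal H/N}\varphi_k$ and $\|\varphi_k\|_\infty\lesssim N^{n-1}$.
\end{proof}

The next lemma is the classical Euclidean estimate obtained from the decomposition of Seeger, Sogge and Stein \cite{SSS}. We write $\langle R\rangle\doteq(1+R^2)^{1/2}$.

\begin{lemma}\label{Lsss}
Let $P$ be real, smooth and homogeneous of degree one on an open cone $\mathcal C\subset\R^N\setminus\{0\}$. For $M\ge0$, $R\in\R$ and $B$ in a bounded subset of $C_c^\infty(\mathcal C)$,
\[
\int_{\R^N}\Big(1+\frac{|y|}{\langle R\rangle}\Big)^M\Big|\int B(\xi)e^{i(y\cdot\xi+RP(\xi))}\dd\xi\Big|\dd y\lesssim\langle R\rangle^{(N-1)/2}.
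\]
\end{lemma}
\begin{proof}
Split $B$ by a homogeneous partition of unity into $O(\langle R\rangle^{(N-1)/2})$ sectors of aperture $c\langle R\rangle^{-1/2}$. In the sector around the unit vector $e$, the function $R(P(\xi)-\nabla P(e)\cdot\xi)$ has bounded derivatives of all orders with respect to $\partial_e$ and $\langle R\rangle^{-1/2}\nabla_{e^\perp}$. Put $\tilde y=y+R\nabla P(e)$. Integration by parts bounds the inner integral over this sector by
\[
C_{M'}\langle R\rangle^{-(N-1)/2}\big(1+|\tilde y\cdot e|+\langle R\rangle^{-1/2}|\tilde y|\big)^{-M'}
\]
for every $M'$. The weighted integral of this function is $O(1)$.
\end{proof}

\section{Localized wave kernels and their properties}\label{S3}

Fix a smooth nonincreasing $\chi_0$ with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$, and let $\chi(\xi)\doteq\chi_0(\xi)-\chi_0(2\xi)$. From now on $\lambda,\kappa\in\{1,2,4,\dots\}$. Put $\zeta_1\doteq\chi_0$ and $\zeta_\kappa\doteq\chi(\cdot/\kappa)$ for $\kappa\ge2$. For a smooth $a$ supported in $[1/2,2]$ define
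\[
W_\lambda=W_\lambda[a]\doteq a(\sqrt L/\lambda)e^{i\sqrt L},\qquad W_{\lambda,\kappa}\doteq W_\lambda\,\zeta_\kappa(|U|/\lambda).
\]
Since $L\ge n|U|$, we have $W_\lambda=\sum_{\kappa\le8\lambda}W_{\lambda,\kappa}$. All estimates in this section are uniform for $a$ in bounded subsets of $C^\infty$.

\subsection{An oscillatory integral representation}

The subordination to the Schr\"odinger group and the representation \eqref{Kc} below are due to M\"uller and Seeger \cite{MS}; see also \cite{MNSS}. We derive them here because we need the leading term.

\begin{lemma}\label{Lsub}
For $x\ge0$,
\[
a(\sqrt x/\lambda)e^{i\sqrt x}=\lambda^{1/2}\int b_\lambda(\rho)\,e^{\frac i2(\lambda\rho+\frac{x}{\lambda\rho})}\dd\rho+R_\lambda(x/\lambda^2),
\]
where $R_\lambda=O(\lambda^{-\infty})$ in $\Sch(\R)$ and $b_\lambda(\rho)=e^{-i\pi/4}(2\pi\rho)^{-1/2}a(\rho)+O(\lambda^{-1})$ in $C^\infty$. If $a$ is supported in a fixed closed subinterval of $[1/2,2]$, then $b_\lambda$ can be taken supported in any fixed neighbourhood of that interval, and always in $[1/4,4]$.
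\end{lemma}
\begin{proof}
By Fourier inversion the left-hand side equals $\frac\lambda{2\pi}\int e^{ivx/\lambda}g(v)\dd v$, where
\[
g(v)=\int2\xi a(\xi)e^{i\lambda(\xi-v\xi^2)}\dd\xi .
\]
Choose $\psi\in C_c^\infty((1/8,2))$ equal to $1$ near the set of $v$ for which $1/(2v)$ lies in the given interval, and supported close to this set. Integration by parts gives $(1-\psi)g=O(\lambda^{-\infty})$ in $\Sch(\R)$, and this part defines $R_\lambda$. Since $\xi-v\xi^2=\frac1{4v}-v(\xi-\frac1{2v})^2$, stationary phase gives
\[
\lambda^{1/2}e^{-i\lambda/(4v)}g(v)=\sqrt\pi\,e^{-i\pi/4}v^{-3/2}a\big(\tfrac1{2v}\big)+O(\lambda^{-1})
\]
on the support of $\psi$, with all derivatives. Now substitute $v=1/(2\rho)$.
\end{proof}

For a bounded function $c(\rho,\theta)$ with compact support in $(0,\infty)\times\R^m$ let
\[
V[c]\doteq\lambda^{1/2}\int c\Big(\rho,\frac U{2\lambda\rho}\Big)e^{\frac i2(\lambda\rho+\frac L{\lambda\rho})}\dd\rho .
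\]
By Lemma \ref{Lsub}, for $\zeta\in C_c^\infty(\R^m)$,
\begin{equation}\label{WV}
W_\lambda\,\zeta(U/\lambda)=V\big[b_\lambda(\rho)\zeta(2\rho\theta)\big]+R_\lambda(L/\lambda^2)\zeta(U/\lambda).
\end{equation}
By (A), the kernel of the last term and its horizontal derivatives are $O(\lambda^{-\infty})\|\check\zeta\|_{L^1(\R^m)}$ in every $L^q$. Here $\check\zeta$ is the inverse Fourier transform of $\zeta$.

Suppose that $c$ is smooth and vanishes near $|\theta|=\pi,2\pi,\dots$. Apply \eqref{lag} and \eqref{mehler} to $e^{-\varepsilon L}V[c]$, let $\varepsilon\to0$, and substitute $\mu=2\lambda\rho\theta$. We find that $V[c]$ has the kernel
\begin{equation}\label{Kc}
C_0\,i^n\lambda^{n+m+\frac12}\iint c(\rho,\theta)\rho^{n+m}\Big(\frac{|\theta|}{\sin|\theta|}\Big)^ne^{i\lambda\rho\Psi(\eta,\theta)}\dd\theta\dd\rho ,
\end{equation}
where $C_0>0$, $\eta=(z,\tau)$ and
\[
\Psi(\eta,\theta)\doteq\tfrac12\big(1-\Gamma(\theta)|z|^2\big)+2\theta\cdot\tau,\qquad\Gamma(\theta)\doteq|\theta|\cot|\theta| .
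\]

\subsection{Estimate of the $L^1$ norm}

Bounds of the following kind go back to \cite[Sections 5--8]{MS}. We include a proof adapted to our decomposition.

\begin{proposition}\label{PL1}
The kernel of $W_{\lambda,\kappa}$ has $L^1$ norm $O(\lambda^{(d-1)/2}\kappa^{1/2-n})$.
\end{proposition}
\begin{proof}
We may assume $\kappa\le8\lambda$. By \eqref{WV} it suffices to treat $V[c]$ with $c=b_\lambda(\rho)\zeta_\kappa(2\rho|\theta|)$. Write $c=c'+c''$ with $c'=\chi_0(2|\theta|)c$.

\emph{The part $c'$.} It vanishes unless $\kappa\le16$, and $|\theta|\le1$ on its support. Put $\xi=(\xi_0,\xi')=\rho(-\frac12\Gamma(\theta),2\theta)$. Since $-\xi'/(4\xi_0)=\theta\tan|\theta|/|\theta|$, the map $(\rho,\theta)\mapsto\xi$ is a diffeomorphism of $\{\rho>0,\ |\theta|<\pi/2\}$ onto $\{\xi_0<0\}$, and $\rho=\rho(\xi)$ is homogeneous of degree one. The phase in \eqref{Kc} becomes $y\cdot\xi+\lambda\rho(\xi)/2$ with $y=\lambda(|z|^2,\tau)$. On functions radial in $z$ we have $\mathrm dz\dd\tau=C\lambda^{-m-1}(y_0/\lambda)^{n-1}\dd y$. Lemma \ref{Lsss} with $N=m+1$ therefore bounds the $L^1$ norm by
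\[
C\lambda^{n+m+\frac12}\lambda^{-m-1}\lambda^{m/2}=C\lambda^{(d-1)/2}.
\]

\emph{The part $c''$.} On its support $\vartheta\doteq|\theta|\approx\kappa$, so only $O(\kappa)$ intervals $k\pi<\vartheta<(k+1)\pi$ occur. Fix one of them, and use $w=\cot\vartheta$ as a coordinate on it. Then $(\sin\vartheta)^{-n}\dd\vartheta=\pm\langle w\rangle^{n-2}\dd w$. For $\psi(w)\doteq1/\vartheta$ and $l\ge1$ we have
\begin{equation}\label{psi}
|\partial_w^l\vartheta|\lesssim\langle w\rangle^{-1-l},\qquad|\psi^{(l)}(w)|\lesssim\kappa^{-2}\langle w\rangle^{-1-l}.
\end{equation}
Let $M\doteq8\lambda/\kappa\ge1$. By a smooth partition of unity we split the $w$-axis into dyadic blocks $\langle w\rangle\approx D$, $D=1,2,4,\dots$. We split each block into $O(M^{1/2})$ intervals of length comparable to $\varepsilon\doteq DM^{-1/2}$. The resulting series for $V[c'']$ converges strongly on $L^2$, and \eqref{Kc} applies to each term. So it is enough to sum the $L^1$ norms of the kernels of these terms.

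Consider the interval with centre $w_0$. We use the variables $\xi=2\rho\theta/\kappa$ and $v=(w-w_0)/\varepsilon$. Note that $\rho=\kappa|\xi|/(2\vartheta)$ and $\mathrm d\theta\dd\rho=(\kappa/2\rho)^m(\rho/\vartheta)\dd\xi\dd\vartheta$. The kernel \eqref{Kc} becomes
\begin{equation}\label{piece}
\lambda^{n+\frac12}\kappa^{n-1}\varepsilon D^{n-2}\,(\kappa\lambda)^m\iint A(v,\xi)\,e^{i\kappa\lambda(\xi\cdot\tau+|\xi|\phi(w_0+\varepsilon v))}\dd v\dd\xi ,
\end{equation}
where $\phi(w)\doteq\frac14(\psi(w)-|z|^2w)$. The amplitude $A$ is supported in $|v|\lesssim1$, $|\xi|\approx1$, and its derivatives are uniformly bounded. Put
\[
y\doteq\tfrac14\kappa\lambda\varepsilon\big(|z|^2-\psi'(w_0)\big).
\]
Then $\kappa\lambda\phi(w_0+\varepsilon v)=\kappa\lambda\phi(w_0)-yv+\mathcal E(v)$, where $\mathcal E$ does not depend on $z$. All derivatives of $\mathcal E$ are bounded, because \eqref{psi} gives $\kappa\lambda\varepsilon^l|\psi^{(l)}|\lesssim M^{1-l/2}D^{-1}\le1$ for $l\ge2$. Integrating by parts in $v$, we see that the double integral in \eqref{piece} equals
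\[
\int B_y(\xi)\,e^{i\kappa\lambda(\xi\cdot\tau+|\xi|\phi(w_0))}\dd\xi,\qquad B_y=O(\langle y\rangle^{-\infty})\ \text{ in }C_c^\infty(\R^m\setminus\{0\}).
\]
Since $\kappa\lambda\varepsilon\approx\kappa^2DM^{1/2}$, we have $|z|^2\lesssim(\kappa^2D)^{-1}\langle y\rangle$. Hence $\kappa\lambda|\phi(w_0)|\lesssim\lambda\langle y\rangle$ and, on radial functions,
\[
\mathrm dz\lesssim(\kappa^2D)^{-n}M^{-1/2}\langle y\rangle^{n-1}\dd y .
\]
We integrate the modulus of \eqref{piece} first in $\tau$, by Lemma \ref{Lsss} with $N=m$ and $P(\xi)=|\xi|$, and then in $z$. The result is at most a constant times
\[
\lambda^{n+\frac12}\kappa^{n-1}\varepsilon D^{n-2}\cdot\lambda^{\frac{m-1}2}\cdot(\kappa^2D)^{-n}M^{-\frac12}\approx\lambda^{\frac{d-1}2}\kappa^{-n-\frac12}\varepsilon D^{-2}.
\]
The lengths $\varepsilon$ in one block add up to $O(D)$, and $\sum_DD^{-1}<\infty$. Summing over the $O(\kappa)$ values of $k$ completes the proof.
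\end{proof}

\subsection{Estimate of the $L^\infty$ norm}

We next refine the dispersive estimate of \cite{BGX,DH} by locating the set where the kernel is large. As in those papers, we start from the Laguerre series.

\begin{proposition}\label{PLinf}
Let $|I|=\ell$. The kernel $K_\lambda$ of $X^IW_\lambda$ satisfies
\begin{equation}\label{disp}
|K_\lambda(z,\tau)|\lesssim\lambda^{\Q-\frac m2+\ell}\Big(\lambda^{-\frac14}+\sum_{N\ge1}N^{-\frac32}\,\mathbf 1_{[1/8,2]}\big(\lambda|\tau|/N\big)\Big).
\end{equation}
\end{proposition}
\begin{proof}
On $e^{i\mu\cdot\tau}f(|\mu|^{1/2}z)$ the field $X_l$ acts by replacing $f$ with $|\mu|^{1/2}(\partial_l+\frac i2(J_{\mu/|\mu|}z)_l)f$. We apply $X^I$ to the $k$-th term of \eqref{lag}, put $N=2k+n$, and substitute $\mu=\lambda^2\xi/N$. This gives a bounded number of terms $\lambda^{\Q+\ell}N^{-m-1}\mathcal I$, where
\[
\mathcal I=\int_{\R^m}e^{i\lambda(|\xi|^{1/2}+v\cdot\xi)}P(\xi/|\xi|)A(|\xi|)\dd\xi,\qquad v\doteq\lambda\tau/N .
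\]
Here $P$ belongs to a fixed finite set of polynomials, and
\[
A(x)=N^{1-n-\ell/2}\,a(\sqrt x)\,x^{n+\ell/2}\,f\big(\lambda\sqrt{x/N}\,z\big),\qquad f=z^{B}\partial_z^{B'}\varphi_k,\quad|B|+|B'|\le\ell .
\]
The function $A$ is supported in $[1/4,4]$. Since $x\partial_x$ acts on $f$ as $\frac12z\cdot\nabla_z$, Lemma \ref{Llag} gives $|A^{(l)}|\lesssim N^l$ for all $l$, uniformly in $z$. In particular, the differentiated series converges uniformly.

On the support of the integrand, the gradient of $|\xi|^{1/2}$ has length in $[1/4,1]$. If $|v|\notin[1/8,2]$, integration by parts gives $|\mathcal I|\lesssim(N/\lambda)^l$ for every $l\in\N$, and hence $|\mathcal I|\lesssim(N/\lambda)^{m/2+1/4}$. Since $\sum N^{-m/2-3/4}<\infty$, these terms give the first summand in \eqref{disp}.

Let $|v|\in[1/8,2]$. Stationary phase on the unit sphere, which is trivial if $m=1$, gives
\[
\mathcal I=\lambda^{-\frac{m-1}2}\sum_\pm\int_{1/4}^4e^{i\lambda(\sqrt x\pm|v|x)}g_\pm(x)A(x)\dd x
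\]
with $g_\pm$ uniformly bounded in $C^1$. Write $A$ as a Fourier integral. A linear term does not change the second derivative of the phase, so van der Corput's lemma yields
\[
|\mathcal I|\lesssim\lambda^{-m/2}\|\widehat A\|_{L^1}\lesssim\lambda^{-m/2}\|A\|_{L^2}^{1/2}\|A'\|_{L^2}^{1/2}\lesssim\lambda^{-m/2}N^{1/2}.
\]
As $m\ge1$, these terms give the second summand.
\end{proof}

\subsection{The kernel near two points of the wave front}

On $\mathbf H_n$, the behaviour of the wave kernel near generic singular points was first studied by Nachman \cite{Nac}. We need a frequency localized version at two points whose phase factors are different.

\begin{lemma}\label{Lfront}
Let $\vartheta_0\in\{\pi/4,5\pi/4\}$ and $\theta_0\doteq\vartheta_0e_1\in\R^m$. There are a point $\eta_0$, a bounded neighbourhood $\Omega$ of it, smooth real functions $\Phi,Y$ on $\Omega$ with
\[
\Phi(\eta_0)=0,\qquad\nabla_\tau\Phi(\eta_0)=2\theta_0,\qquad X_1\Phi\ne0\ \text{ and }\ Y\ne0\ \text{ on }\Omega,
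\]
and a number $\omega$ of modulus one, with the following property. Let $a$ be supported sufficiently near $1$, let $\zeta\in C_c^\infty(\R^m)$ be supported sufficiently near $2\theta_0$, and let $k\in\N$. On $\Omega$, the kernel of $X_1^kW_\lambda[a]\zeta(U/\lambda)$ is
\[
\lambda^{\frac{d+1}2+k}\Big(\omega\,Y\,(iX_1\Phi)^k\int a(\rho)\zeta(\rho\nabla_\tau\Phi)\rho^{\frac{d-1}2+k}e^{i\lambda\rho\Phi}\dd\rho+O(\lambda^{-1})\Big),
\]
and the kernel of $X_1^kW_\lambda[a]\zeta(-U/\lambda)$ is $O(\lambda^{-\infty})$. The two choices of $\vartheta_0$ give opposite values of $\omega^2$.
\end{lemma}
\begin{proof}
Let $\eta_0=(z_0,\tau_0)$, where $z_0=\vartheta_0^{-1}|\sin\vartheta_0|\,e_1$ and $\tau_0=\frac14|z_0|^2\nabla\Gamma(\theta_0)$. Then $\nabla_\theta\Psi(\eta_0,\theta_0)=0$. Also $\Psi(\eta_0,\theta_0)=0$, because $\Gamma-\theta\cdot\nabla\Gamma=|\theta|^2/\sin^2|\theta|$.

For $g(\vartheta)=\vartheta\cot\vartheta$ we have
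\[
g(\vartheta_0)=\vartheta_0,\qquad g'(\vartheta_0)=1-2\vartheta_0<0,\qquad g''(\vartheta_0)=4(\vartheta_0-1).
\]
The Hessian of $\Gamma$ at $\theta_0$ has the eigenvalue $g''(\vartheta_0)$ in the radial direction and the eigenvalue $g'(\vartheta_0)/\vartheta_0$ in the other $m-1$ directions. Hence $\nabla_\theta^2\Psi(\eta_0,\theta_0)$ is nondegenerate. Its signature is $\varsigma=m$ for $\vartheta_0=\pi/4$, and $\varsigma=m-2$ for $\vartheta_0=5\pi/4$.

For $\eta$ near $\eta_0$ let $\theta(\eta)$ be the unique critical point of $\Psi(\eta,\cdot)$ near $\theta_0$, and put $\Phi(\eta)\doteq\Psi(\eta,\theta(\eta))$. Then $\nabla_\tau\Phi=2\theta(\eta)$. Since $[z_0,e_1]=0$, we get $X_1\Phi(\eta_0)=-\vartheta_0|z_0|\ne0$.

Now use \eqref{WV} and \eqref{Kc}, where $\theta$ is confined to a small neighbourhood of $\theta_0$. Applying $X_1^k$ multiplies the amplitude by $(i\lambda\rho X_1\Psi)^k$, up to lower powers of $\lambda$. Stationary phase in $\theta$ and the formula for $b_\lambda$ give the expansion, with $\omega=i^ne^{i\pi(\varsigma-1)/4}$. The function $Y$ is a positive constant times $(|\theta|/\sin|\theta|)^n|\det\nabla^2_\theta\Psi|^{-1/2}$, evaluated at $\theta(\eta)$. The two signatures differ by $2$, so $\omega^2$ changes sign.

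For $\zeta(-U/\lambda)$ the variable $\theta$ stays near $-\theta_0$. There $\nabla_\theta\Psi(\eta_0,-\theta_0)=4\tau_0\ne0$, and we integrate by parts.
\end{proof}

\section{$L^p$--$L^q$ estimates for wave multipliers}\label{S4}

Let $S^b$ be the space of smooth functions $a$ on $[0,\infty)$ that vanish on $[0,1]$ and satisfy $|a^{(k)}(\xi)|\le C_k\xi^{b-k}$ for all $k$.

\begin{theorem}\label{wave}
Let $1\le p\le q\le\infty$, $s\in\R$, $\ell\in\N$ and $a_\pm\in S^{-s-\ell}$. Put $F(\xi)\doteq a_+(\xi)e^{i\xi}+a_-(\xi)e^{-i\xi}$.

\noindent{\rm(a)} If $s$ is admissible, then $\|\nabla_\hor^\ell F(\sqrt L)\|_{p\to q}$ is bounded by a constant times a finite sum of seminorms of $a_\pm$.

\noindent{\rm(b)} Suppose that $a_\pm-c_\pm(1-\chi_0)\xi^{-s-\ell}\in S^{-s-\ell-1}$ with constants $(c_+,c_-)\ne(0,0)$. If $\nabla_\hor^\ell F(\sqrt L)$ is bounded from $L^p$ to $L^q$, then $s$ is admissible.
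\end{theorem}

Below, $\tilde\chi\in C_c^\infty((0,\infty))$ equals $1$ on $[1/2,2]$. Note that $\sigma(p,q)=\sigma(q',p')$, and that $\beta=1/q-1/2$ when $1/p+1/q\ge1$.

\subsection{Sufficiency}

By complex conjugation we may assume $a_-=0$. Then
\[
F(\sqrt L)=\sum_\lambda\lambda^{-s-\ell}W_\lambda,\qquad W_\lambda=W_\lambda\big[\lambda^{s+\ell}a_+(\lambda\,\cdot)\chi\big],
\]
and the functions in brackets are bounded in $C^\infty$.

If $(p,q)=(1,\infty)$, then $\sigma=\Q-m/2$. For fixed $\tau$ and $N$, at most five dyadic $\lambda$ satisfy $\lambda|\tau|/N\in[1/8,2]$. So the sum over $\lambda$ of the expressions in parentheses in \eqref{disp} is bounded. The kernel of $X^IF(\sqrt L)$, $|I|=\ell$, is therefore bounded for every $s\ge\sigma$.

For the other cases it suffices to prove
\begin{align}
\|W_\lambda\|_{p\to q}&\lesssim\lambda^\sigma\log(2\lambda), &&1\le p\le q\le\infty,\label{G1}\\
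\Big\|\sum_\lambda\lambda^{-\sigma}W_\lambda\Big\|_{p\to q}&\lesssim1, &&1<p\le q<\infty.\label{G2}
\end{align}
Indeed, for $s>\sigma$ we write $X^IW_\lambda=X^I\tilde\chi(\sqrt L/\lambda)W_\lambda$, use \eqref{bern} and \eqref{G1}, and sum. For $s=\sigma$ we reduce to $\ell=0$ by (B) and use \eqref{G2}. By duality we may assume $1/p+1/q\ge1$, so that $p\le2$ and $\beta=1/q-1/2$.

\medskip
\emph{The case $q\ge2$.} The spectral theorem, \eqref{bern} and \eqref{disp} give
\[
\|W_\lambda\|_{2\to2}\lesssim1,\qquad\|W_\lambda\|_{1\to2}\lesssim\lambda^{\Q/2},\qquad\|W_\lambda\|_{1\to\infty}\lesssim\lambda^{\Q-m/2}.
\]
By interpolation $\|W_\lambda\|_{p\to q}\lesssim\lambda^{\Q\alpha+m\beta}\le\lambda^\sigma$, which proves \eqref{G1}. If $1<p\le2\le q<\infty$, the Littlewood--Paley and Minkowski inequalities give
\[
\Big\|\sum_\lambda\lambda^{-\sigma}W_\lambda f\Big\|_q^2\lesssim\sum_\lambda\lambda^{-2\sigma}\|W_\lambda f\|_q^2\lesssim\sum_\lambda\|\tilde\chi(\sqrt L/\lambda)f\|_p^2\lesssim\|f\|_p^2 .
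\]

\medskip
\emph{The case $q<2$.} Interpolating Proposition \ref{PL1} with the $L^2$ bound, we get for $1\le\kappa\le8\lambda$
\begin{equation}\label{qq}
\|W_{\lambda,\kappa}\|_{q\to q}\lesssim\lambda^{(d-1)\beta}\kappa^{-(2n-1)\beta}\lesssim\lambda^\sigma(\lambda^d\kappa^m)^{-\alpha}.
\end{equation}
For the second inequality, note that $\lambda^{d\alpha+(d-1)\beta}\kappa^{m\alpha-(2n-1)\beta}$ is monotone in $\kappa$. Its values at $\kappa=1$ and $\kappa=\lambda$ are the powers of $\lambda$ whose exponents are the two entries of $\sigma$.

Let $\tilde\zeta_1\doteq\chi_0(\cdot/2)$, $\tilde\zeta_\kappa\doteq\tilde\chi(\cdot/\kappa)$ for $\kappa\ge2$, and $P_{\lambda,\kappa}\doteq\tilde\chi(\sqrt L/\lambda)\tilde\zeta_\kappa(|U|/\lambda)$. Then $W_{\lambda,\kappa}=P_{\lambda,\kappa}W_{\lambda,\kappa}=W_{\lambda,\kappa}P_{\lambda,\kappa}$. The kernel of $P_{\lambda,\kappa}$ is obtained from that of $\tilde\chi(\sqrt L/\lambda)$ by convolution in $\tau$ with a Schwartz function at the scale $(\kappa\lambda)^{-1}\gtrsim\lambda^{-2}$. By (A), for every $M$ its modulus is at most
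\begin{equation}\label{Pker}
C_M\,\lambda^{2n}(1+\lambda|z|)^{-M}\,(\kappa\lambda)^m(1+\kappa\lambda|\tau|)^{-M}.
\end{equation}
Young's inequality gives $\|P_{\lambda,\kappa}\|_{p\to q}\lesssim(\lambda^d\kappa^m)^\alpha$. Combining this with \eqref{qq} and summing over $\kappa$, we obtain \eqref{G1}.

If $p=q$, then \eqref{G2} is (C). Let $1<p<q<2$. We have
\[
\Big\|\sum_{\lambda,\kappa}P_{\lambda,\kappa}g_{\lambda,\kappa}\Big\|_q\lesssim\Big(\sum_{\lambda,\kappa}\|g_{\lambda,\kappa}\|_q^q\Big)^{1/q}.
\]
This holds for $q=1$ by \eqref{Pker}, for $q=2$ by the bounded overlap of the multipliers, and in between by interpolation. Take $g_{\lambda,\kappa}=\lambda^{-\sigma}W_{\lambda,\kappa}P_{\lambda,\kappa}f$. By \eqref{qq} and $\ell^1\subset\ell^q$,
\[
\Big\|\sum_\lambda\lambda^{-\sigma}W_\lambda f\Big\|_q\lesssim\Big\|\sum_{\lambda,\kappa}(\lambda^d\kappa^m)^{-\alpha}|P_{\lambda,\kappa}f|\Big\|_q\lesssim\big\||f|*k_\alpha\big\|_q,
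\]
where
\[
k_\alpha(z,\tau)\doteq|z|^{-2n(1-\alpha)}|\tau|^{-m(1-\alpha)}.
\]
In the last step we used \eqref{Pker} and $\lambda^d\kappa^m=\lambda^{2n}(\kappa\lambda)^m$, and we summed over $\lambda$ and $\kappa\lambda$ as independent dyadic numbers.

For fixed $z,z'$, the term $\frac12[z',z]$ in the group convolution is only a translation in $\tau$. So Minkowski's inequality and the Hardy--Littlewood--Sobolev inequality in $\R^m$ give
\[
\big\|(|f|*k_\alpha)(z,\cdot)\big\|_{L^q(\R^m)}\lesssim\int_{\R^{2n}}|z-z'|^{-2n(1-\alpha)}\|f(z',\cdot)\|_{L^p(\R^m)}\dd z'.
\]
The Hardy--Littlewood--Sobolev inequality in $\R^{2n}$ now yields \eqref{G2}. This proves part (a).

\subsection{Necessity of the condition $s\ge\sigma$}

Assume the hypotheses of (b). By complex conjugation we may suppose $c_+\ne0$. Put $F_\lambda\doteq\lambda^\ell\tilde\chi(\sqrt L/\lambda)F(\sqrt L)$. We claim that
\begin{equation}\label{low}
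\|F_\lambda\|_{p\to q}\gtrsim\lambda^{\sigma-s}\qquad\text{for large }\lambda .
\end{equation}
By duality we may again assume $\beta=1/q-1/2$.

\medskip
\emph{The first entry of $\sigma$.} Take $a,\zeta\ge0$ as in Lemma \ref{Lfront}, with $a(1)=\zeta(2\theta_0)=1$. Let $f_\lambda^\pm$ be the kernel of $a(\sqrt L/\lambda)\zeta(\pm U/\lambda)$. If $K_a$ is the kernel of $a(\sqrt L)$, then
\begin{equation}\label{fpm}
f_\lambda^\pm(z,\tau)=\lambda^dg_\lambda^\pm(\lambda z,\lambda\tau),\qquad g_\lambda^\pm(z,\tau)\doteq\int K_a(z,\tau')\,\check\zeta\big(\pm(\tau-\tau'/\lambda)\big)\dd\tau'.
\end{equation}
As $\lambda\to\infty$, $g_\lambda^\pm$ converges in $\Sch(\R^d)$ to $g(z)\check\zeta(\pm\tau)$, where $g=\int K_a(\cdot,\tau')\dd\tau'$ is radial. In particular, $\|f_\lambda^\pm\|_p\lesssim\lambda^{d-d/p}$.

We have $\lambda^{s+\ell}a_\pm(\lambda\rho)a(\rho)=c_\pm\rho^{-s-\ell}a(\rho)+O(\lambda^{-1})$ in $C^\infty$. So Lemma \ref{Lfront} and its complex conjugate give, on $\Omega$,
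\begin{equation}\label{asym}
\begin{aligned}
X_1^kF(\sqrt L)f_\lambda^+&=\lambda^{\frac{d+1}2+k-s-\ell}\big(c_+\,i^k\omega Z_{k,\lambda}+O(\lambda^{-1})\big),\\
X_1^kF(\sqrt L)f_\lambda^-&=\lambda^{\frac{d+1}2+k-s-\ell}\big(c_-\,\overline{i^k\omega Z_{k,\lambda}}+O(\lambda^{-1})\big),
\end{aligned}
\end{equation}
where
\[
Z_{k,\lambda}\doteq Y\,(X_1\Phi)^k\int a(\rho)\zeta(\rho\nabla_\tau\Phi)\rho^{\frac{d-1}2+k-s-\ell}e^{i\lambda\rho\Phi}\dd\rho .
\]
At the points near $\eta_0$ with $|\Phi|\le1/(2\lambda)$ we have $|Z_{0,\lambda}|\gtrsim1$. These points form a set of measure $\approx\lambda^{-1}$. Thus $\|F_\lambda f_\lambda^+\|_q\gtrsim\lambda^{(d+1)/2-s-1/q}$, and
\[
\|F_\lambda\|_{p\to q}\gtrsim\lambda^{\frac dp-\frac1q-\frac{d-1}2-s}=\lambda^{d\alpha+(d-1)\beta-s}.
\]

\medskip
\emph{The second entry of $\sigma$.} Let $f_\lambda$ be the kernel of $\chi(\sqrt L/\lambda)\chi(n|U|/\lambda^2)$. Then $f_\lambda=\lambda^\Q f_1\circ\delta_\lambda$, and $f_1$ is a nonzero Schwartz function. The function $v_\lambda\doteq e^{i\sqrt L}f_\lambda$ is the kernel of $W_\lambda[\chi]\chi(n|U|/\lambda^2)$. Only the pieces $W_{\lambda,\kappa}$ with $\kappa\approx\lambda$ contribute to it. Propositions \ref{PL1} and \ref{PLinf} give $\|v_\lambda\|_1\lesssim\lambda^{m/2}$ and $\|v_\lambda\|_\infty\lesssim\lambda^{\Q-m/2}$. Hence $\|v_\lambda\|_{q'}\lesssim\lambda^{\Q/q-m\beta}$. Now
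\[
(F_\lambda f_\lambda,v_\lambda)_{L^2}=\lambda^\ell\big(a_+(\sqrt L)f_\lambda,f_\lambda\big)_{L^2}+\lambda^\ell\big(a_-(\sqrt L)e^{-2i\sqrt L}f_\lambda,f_\lambda\big)_{L^2}.
\]
The first term equals $\lambda^{\Q-s}\big(c_+\|L^{-(s+\ell)/4}f_1\|_2^2+O(\lambda^{-1})\big)$. The second term is $O(\lambda^{\Q-m/2-s})$, by \eqref{disp}, conjugated and dilated by a factor $2$, and by $\|f_\lambda\|_1\lesssim1$. Therefore
\[
\lambda^{\Q-s}\lesssim\|F_\lambda\|_{p\to q}\,\lambda^{\Q-\Q/p}\,\lambda^{\Q/q-m\beta},
\]
that is, $\|F_\lambda\|_{p\to q}\gtrsim\lambda^{\Q\alpha+m\beta-s}$. This proves \eqref{low}.

\medskip
We return to arbitrary $p\le q$. Write $L^\ell=\sum_{|I|=\ell}D_IX^I$, where each $D_I$ is a linear combination of products of $\ell$ horizontal fields. By (A), the kernel $\psi_I$ of $\tilde\chi(\sqrt L)L^{-\ell}D_I$ is a Schwartz function, and its integral is zero. With $\psi_{I,\lambda}\doteq\lambda^\Q\psi_I\circ\delta_\lambda$ we have
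\begin{equation}\label{rec}
F_\lambda f=\sum_{|I|=\ell}\big(X^IF(\sqrt L)f\big)*\psi_{I,\lambda}.
\end{equation}
Hence $\|F_\lambda\|_{p\to q}\lesssim1$, and \eqref{low} forces $s\ge\sigma$.

\subsection{The excluded endpoints}

It remains to rule out $s=\sigma$ when this value is not admissible. Suppose that $\nabla_\hor^\ell F(\sqrt L)$ is bounded in such a case, and let $K_I$ be the kernel of $X^IF(\sqrt L)$.

Let first $p=1<q<\infty$ or $1<p<q=\infty$, and put $b=q$ or $b=p'$, respectively. Then $1<b<\infty$, and boundedness means that $K_I\in L^b$. Since $\int\psi_I=0$, \eqref{rec} gives
\[
\|F_\lambda\|_{p\to q}\le\sum_{|I|=\ell}\|K_I*\psi_{I,\lambda}\|_b\to0\qquad(\lambda\to\infty).
\]
This contradicts \eqref{low}.

Let now $p=q\in\{1,\infty\}$, so that $s=(d-1)/2$. Then the kernel of $X_1^\ell F(\sqrt L)$ is a finite measure $\nu$. Fix one of the two values of $\vartheta_0$, and consider the smooth hypersurface $\Sigma\doteq\{\eta\in\Omega:\Phi(\eta)=0\}$ with its Euclidean surface measure. On $\Sigma$ the function $Z\doteq Z_{\ell,\lambda}$ is real and independent of $\lambda$, and $Z(\eta_0)\ne0$. Choose $\phi\in C_c^\infty(\Sigma)$ with $\int_\Sigma Z\phi=1$. By \eqref{asym} with $k=\ell$,
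\begin{equation}\label{limit}
c_+i^\ell\omega-c_-\overline{i^\ell\omega}=\lim_{\lambda\to\infty}\lambda^{-1}\int_\Sigma\big((f_\lambda^+-f_\lambda^-)*\nu\big)\,\phi=\lim_{\lambda\to\infty}\int_\G H_\lambda\dd\nu,
\end{equation}
where
\[
H_\lambda(\eta')\doteq\lambda^{-1}\int_\Sigma(f_\lambda^+-f_\lambda^-)(\eta\circ\eta'^{-1})\,\phi(\eta)\dd\Sigma(\eta).
\]

We show that the last limit in \eqref{limit} is zero. We have $\eta\circ\eta'^{-1}=(z-z',\tau-\tau'+\frac12[z,z-z'])$. Its Euclidean norm is comparable to $|\eta-\eta'|$ for $\eta\in\Omega$ and all $\eta'$. So \eqref{fpm} gives
\[
|H_\lambda(\eta')|\lesssim\lambda^{d-1}\int_{\operatorname{supp}\phi}(1+\lambda|\eta-\eta'|)^{-d}\dd\Sigma(\eta)\lesssim1,
\]
and $H_\lambda(\eta')\to0$ if $\eta'\notin\operatorname{supp}\phi$. If $\eta'\in\operatorname{supp}\phi$, then $\Sigma\circ\eta'^{-1}$ is a smooth hypersurface through the origin. Rescale it by the factor $\lambda$ and use \eqref{fpm}. We see that $H_\lambda(\eta')$ converges to a multiple of the integral of $g(z)(\check\zeta(\tau)-\check\zeta(-\tau))$ over the tangent hyperplane at the origin. This function is odd on $\R^d$, so the integral vanishes. Thus $H_\lambda\to0$ boundedly and at every point, and $\int H_\lambda\dd\nu\to0$.

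By \eqref{limit}, $c_-=(-1)^\ell\omega^2c_+$. This holds for both values of $\vartheta_0$, and the two values of $\omega^2$ are opposite. Hence $c_+=c_-=0$, a contradiction. The proof of Theorem \ref{wave} is complete.\qed

\section{Proof of Theorem \ref{main}}\label{S5}

We write $\partial_t^jE_h(t,x)=E^{\rm low}(t,x)+E^{\rm high}(t,x)$, where $E^{\rm low}\doteq\chi_0(\sqrt x)\,\partial_t^jE_h$.

\subsection{Estimate of the low frequencies}

We claim that for $t\ge1$
\begin{equation}\label{lowexp}
E^{\rm low}(t,x)=(-x)^je^{-tx}+t^{-j-1}R_t(tx),
\end{equation}
where $\{R_t\}_{t\ge1}$ is bounded in $\Sch([0,\infty))$. This identity defines a smooth function $R_t$. We estimate its derivatives at $y=tx$.

Let $x\ge1/8$. We have $E_1=e^{-t/2}\int_0^t\cosh(t'\sqrt{1/4-x})\dd t'$ and $E_0=(\partial_t+1)E_1$. In a complex neighbourhood of $[1/8,4]$ we have $|\operatorname{Re}\sqrt{1/4-x}|\le2/5$. By Cauchy's estimates, all $x$-derivatives of $E^{\rm low}$ are $O(e^{-ct})$, and they vanish unless $y\le4t$. The term $(-x)^je^{-tx}$ contributes $\pm ty^je^{-y}$ to $R_t(y)$, and here $t\le8y$. Both contributions satisfy uniform Schwartz bounds.

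Let $x\le1/8$. The term with $\Lambda_-$ in \eqref{Eh} is $O(e^{-ct})$ with all derivatives, and $y\le t$, so it is harmless. The term with $\Lambda_+$ contributes $(-x)^jA(x)e^{-txB(x)}$ to $E^{\rm low}$. Here $B(x)=2/(1+\sqrt{1-4x})\ge1$, the function $A$ is smooth, and $A(0)=B(0)=1$. Put $G(\varepsilon,y)\doteq A(\varepsilon y)e^{-yB(\varepsilon y)}$. The corresponding part of $R_t(y)$ is
\[
(-y)^j\,t\,\big(G(1/t,y)-G(0,y)\big)=(-y)^j\int_0^1\partial_\varepsilon G(v/t,y)\dd v .
\]
For $y\le t/8$, each $y$-derivative of this function is bounded by $C(1+y)^Ce^{-y}$. This proves the claim.

By \eqref{lowexp} and \eqref{bern} with $\lambda=t^{-1/2}$,
\begin{equation}\label{lowdiff}
\big\|\nabla_\hor^\ell\big(E^{\rm low}(t,L)-\partial_t^je^{-tL}\big)\big\|_{r\to q}\lesssim t^{-\gamma-1},\qquad t\ge1,
\end{equation}
and $\|\nabla_\hor^\ell\partial_t^je^{-tL}\|_{r\to q}\lesssim t^{-\gamma}$. For $t\le1$ the functions $E^{\rm low}(t,\cdot)$ are bounded in $\Sch([0,\infty))$. Hence
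\begin{equation}\label{lowest}
\|\nabla_\hor^\ell E^{\rm low}(t,L)\|_{r\to q}\lesssim(1+t)^{-\gamma},\qquad t\ge0 .
\end{equation}
Since $E^{\rm low}(t,L)=E^{\rm low}(t,L)\chi_0(\sqrt L/2)$, the same bound holds from $H^{b,r}$ to $L^q$ for every $b\in\R$.

\subsection{Estimate of the high frequencies}

Put $x=\xi^2$ and $b\doteq s+j+\ell-h$. By \eqref{Eh},
\[
(1+\xi^2)^{-b/2}E^{\rm high}(t,\xi^2)=e^{-t/2}\sum_\pm a_\pm(t,\xi)e^{\pm it\xi},
\]
where $\Lambda_\pm=-\frac12\pm i\sqrt{\xi^2-1/4}$ and
\[
a_\pm(t,\xi)\doteq\pm\frac{(1-\chi_0(\xi))\,\Lambda_\pm^j(1+\Lambda_\pm)^{1-h}}{(1+\xi^2)^{b/2}(\Lambda_+-\Lambda_-)}\,e^{\pm it(\sqrt{\xi^2-1/4}-\xi)}.
\]
On $[1,\infty)$ the function $\sqrt{\xi^2-1/4}-\xi$ is a symbol of order $-1$. So $a_\pm(t,\cdot)\in S^{-s-\ell}$, and each seminorm grows at most polynomially in $t$. Modulo $S^{-s-\ell-1}$, we have $a_\pm=\frac12(\pm i)^{j-h}(1-\chi_0)\xi^{-s-\ell}$. We split
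\[
\sum_\pm a_\pm(t,\xi)e^{\pm it\xi}=t^{s+\ell}F_t(t\xi)+G_t(\xi),
\]
where
\[
F_t(\xi)\doteq t^{-s-\ell}(1-\chi_0(\xi))\sum_\pm a_\pm(t,\xi/t)e^{\pm i\xi},\qquad G_t(\xi)\doteq\chi_0(t\xi)\sum_\pm a_\pm(t,\xi)e^{\pm it\xi}.
\]

The function $G_t$ vanishes for $t\ge2$. For $t\le2$ it is bounded in $S^{-s-\ell}$ and supported in $[1,2/t]$. A dyadic decomposition and \eqref{bern} give, for every $s$,
\[
\|\nabla_\hor^\ell G_t(\sqrt L)\|_{p\to q}\lesssim\sum_{1\le\lambda\le4/t}\lambda^{\Q\alpha-s}.
\]
If $s=\Q\alpha$ and $1<p\le q<\infty$, then (B) gives the bound $O(1)$ instead. In all cases this norm is $O(\varpi(t))$.

The function $F_t$ has the form required in both parts of Theorem \ref{wave}, with $c_\pm=\frac12(\pm i)^{j-h}$. Each seminorm of its amplitudes is bounded by a constant times a power of $1+t$. By \eqref{scale},
\[
\|t^{s+\ell}\nabla_\hor^\ell F_t(t\sqrt L)\|_{p\to q}=t^{s-\Q\alpha}\|\nabla_\hor^\ell F_t(\sqrt L)\|_{p\to q}.
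\]
By Theorem \ref{wave}, this is finite if and only if $s$ is admissible. The contributions of $G_t$ and $E^{\rm low}$ are bounded for every $s$, so (i) follows.

If $s$ is admissible, we obtain for some $M$
\begin{equation}\label{highest}
\|\nabla_\hor^\ell E^{\rm high}(t,L)\|_{H^{b,p}\to L^q}\lesssim e^{-t/2}\big((1+t)^Mt^{s-\Q\alpha}+\varpi(t)\big)\lesssim e^{-t/4}\varpi(t).
\end{equation}
Together with \eqref{lowest} and \eqref{lowdiff}, this proves (ii).

\subsection{Optimality of the rates}

The upper bounds in (iii) follow from \eqref{highest} and from the $H^{b,r}$ version of \eqref{lowest} with $r=p$. For the lower bounds let $f$ be the kernel of $\chi(\sqrt L)$. Take $u_h=f\circ\delta_\varepsilon$, and let the other datum be zero. By (A), $\|u_h\|_{H^{b,p}}\lesssim(1+\varepsilon)^b\varepsilon^{-\Q/p}$.

For $t\ge4$ choose $\varepsilon=t^{-1/2}$. Then $E^{\rm high}(t,L)u_h=0$. By scaling,
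\[
\|\nabla_\hor^\ell L^je^{-tL}u_h\|_q=c\,t^{-\gamma}\|u_h\|_r,\qquad c=\|\nabla_\hor^\ell L^je^{-L}f\|_q/\|f\|_r>0 .
\]
By \eqref{lowdiff}, $\|\partial_t^j\nabla_\hor^\ell u(t)\|_q\ge\frac c2t^{-\gamma}\mathcal A$ for large $t$, while $\mathcal B/\mathcal A$ grows at most polynomially in $t$. Hence the rate in \eqref{decay} is optimal. For $r=p$ we have $\mathcal B\lesssim\mathcal A$, and we get the lower bound for the norm of \eqref{op} at large times.

For small $t$ choose $\varepsilon=1/t$. By \eqref{Eh}, as $t\to0$,
\[
t^{j-h}(\partial_t^jE_h)(t,\xi^2/t^2)\to\tfrac12\sum_\pm(\pm i\xi)^{j-h}e^{\pm i\xi}\qquad\text{in }C^\infty([1/2,2]),
\]
and the limit has only isolated zeros. By (A) and scaling, $\|\partial_t^j\nabla_\hor^\ell u(t)\|_q\gtrsim t^{h-j-\ell+\Q/q}$. Dividing by $\|u_h\|_{H^{b,p}}\lesssim t^{-b+\Q/p}$ gives the lower bound $t^{s-\Q\alpha}$. This completes the proof of Theorem \ref{main}.\qed

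\section{Final remarks}

Estimate \eqref{diffusion} also identifies the asymptotic profile in every $L^q$. Let $r=1$, let $s$ be admissible, and let $\mathcal A$ and $\mathcal B$ be finite. Denote by $\mathsf h_t$ the heat kernel and put $\mathsf M\doteq\int_\G(u_0+u_1)$. By \eqref{diffusion}, scaling, and the continuity of translations of a Schwartz function in $L^q$,
\[
\lim_{t\to\infty}t^\gamma\big\|\partial_t^j\nabla_\hor^\ell\big(u(t)-\mathsf M\,\mathsf h_t\big)\big\|_q=0 .
\]
So every such solution with $\mathsf M\ne0$ attains the rate $t^{-\gamma}$.

We do not claim that the factor $\varpi(t)$ is optimal as $t\to0$ when $s\ge\Q\alpha$. The low frequency estimates use only (A), and therefore hold on every stratified Lie group. The value of $\sigma(p,q)$, on the other hand, was obtained from the identity $J_\mu^2=-|\mu|^2\,\mathrm{Id}$ through \eqref{lag} and \eqref{Kc}, and our argument does not determine it on other groups.

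\end{document}
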